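# A short proof of the Ikehata–Kawashita depth formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikehata and Kawashita showed that one heat flux, together with the resulting boundary temperature over a finite time interval, determines the depth of an inclusion in a heat conducting body. Their proof uses a boundary integral equation and the asymptotics of a seven-dimensional Laplace integral. We give a short, self-contained proof in which one weighted energy inequality yields both the upper and the lower bound. The proof needs no regularity of the inclusion. It also covers the pointwise hypothesis on the flux under which the theorem was stated, whereas the original proof uses a strictly stronger, uniform hypothesis.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with outward unit normal $\nu$. Let $D$ be a nonempty open set with $\overline D\subset\Omega$, and put
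$$d=\operatorname{dist}(D,\partial\Omega).$$
All functions are real valued. The conductivity $\gamma$ is a bounded, measurable, symmetric, uniformly positive definite matrix function on $\Omega$. It equals the identity matrix $I$ a.e. outside $D$, and for some $c>0$ it satisfies one of the following conditions:

- **(A1)** $\gamma-I\le -cI$ a.e. in $D$;
- **(A2)** $\gamma-I\ge cI$ a.e. in $D$.

Fix $T>0$ and $f\in L^2(\partial\Omega\times(0,T))$. Let $u$ be the weak solution of
$$u_t=\nabla\cdot\gamma\nabla u\ \text{ in }\Omega\times(0,T),\qquad \gamma\nabla u\cdot\nu=f\ \text{ on }\partial\Omega\times(0,T),\qquad u(0)=0 .$$
This means that $u\in L^2(0,T;H^1(\Omega))$, $u_t\in L^2(0,T;H^1(\Omega)')$, $u(0)=0$, and
$$\frac{d}{dt}\int_\Omega u\varphi+\int_\Omega\gamma\nabla u\cdot\nabla\varphi=\int_{\partial\Omega}f\varphi\qquad\text{for all }\varphi\in H^1(\Omega).\tag{1}$$
The solution exists, is unique, and belongs to $C([0,T];L^2(\Omega))$ [3, Ch. XVIII].

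For $\tau\ge1$ put
$$g(y;\tau)=\int_0^Te^{-\tau t}f(y,t)\,dt .$$
Let $v=v(\cdot\,;\tau)\in H^1(\Omega)$ solve $(\Delta-\tau)v=0$ in $\Omega$, with $\partial_\nu v=g$ on $\partial\Omega$. The indicator function is
$$J(\tau)=\int_{\partial\Omega}\int_0^Te^{-\tau t}\,(vf-ug)\,dt\,dS .$$

**Theorem A** (Ikehata–Kawashita [8, Theorem 1.1]). *Let $\partial\Omega$ be of class $C^2$. Suppose that each $g(\cdot\,;\tau)$ is continuous on $\partial\Omega$ and that, for some $\mu\in\mathbb R$,*
$$0<\inf_{y\in\partial\Omega}\liminf_{\tau\to\infty}\tau^\mu g(y;\tau)\le\sup_{y\in\partial\Omega}\limsup_{\tau\to\infty}\tau^\mu g(y;\tau)<\infty .\tag{P}$$
*Then, for all large $\tau$, we have $J(\tau)<0$ under* (A1) *and $J(\tau)>0$ under* (A2)*. In both cases*
$$\lim_{\tau\to\infty}\frac{\log|J(\tau)|}{2\sqrt\tau}=-d .$$

In [8], both $\partial\Omega$ and $\partial D$ are assumed smooth.

### 1.2 Previous work

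The only earlier proof we know is that of [8]. Ikehata's later general framework [5] treats infinitely many fluxes and refers back to [8] for the single-flux formula. See [7] for a survey.

The proof in [8] first reduces the theorem to estimates for $\int_D|\nabla v|^2$, using an energy inequality due to Kang, Seo and Sheen [9] and Ikehata [4]. Most of the work lies in these estimates:

1. The function $v$ is written as a single layer potential.
2. The density is controlled through a boundary integral equation and a large-$\tau$ bound for its operator.
3. The integral $\int_D|\nabla v|^2$ becomes a Laplace integral over $D\times\partial\Omega\times\partial\Omega$ whose integrand has no fixed sign.
4. This integral is localized and bounded below by means of four geometric claims, proved in an appendix.

That argument uses (P) in the uniform form [8, (2.19)]:
$$C^{-1}\le\tau^\mu g(y;\tau)\le C\qquad\text{for all }y\in\partial\Omega\text{ and all }\tau\ge\tau_0 .\tag{U}$$
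Condition (P) does not imply (U); Section 3 gives an example.

The underlying phenomenon is Varadhan's formula $-\tau^{-1/2}\log v\to\operatorname{dist}(\cdot,\partial\Omega)$, which he proved by barriers for the Dirichlet condition $v=1$ [10]. Berti, Magnanini and Marini [2] recently extended it to fixed Dirichlet data that may vanish or change sign. Theorem A requires gradient bounds for Neumann data that depend on $\tau$, and we do not use these results.

### 1.3 What is new

We replace items 1–4 by one inequality, Lemma 1, whose proof uses a single test function.

- Applied to $\pm v$, it gives the upper bound.
- Applied to $\Phi-v$, where $\Phi$ is the field of one point source outside $\Omega$, it gives a lower bound for an average of $v$. The equation $\Delta v=\tau v$ turns this into a lower bound for $\nabla v$.

The proof uses only the following property of the flux. Call an open ball $B=B(x_0,r)$ **heated** if $x_0\in D$, $B$ meets $\partial\Omega$, and there is $n\in\mathbb N$ such that
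$$g(\cdot\,;\tau)\ge\tau^{-n}\quad\text{a.e. on }B\cap\partial\Omega,\quad\text{for all }\tau\ge n .$$

**Theorem B.** *Let $\partial\Omega$ be Lipschitz. If there are heated balls with radii arbitrarily close to $d$, then all conclusions of Theorem A hold.*

Under (U), every $r>d$ is the radius of a heated ball. Thus Section 2 alone proves the theorem under the hypothesis used in the proof in [8]. It also allows an arbitrary open inclusion and an arbitrary $L^2$ flux outside a neighbourhood of one boundary point nearest to $D$. Section 3 shows that (P) also provides the required balls, which gives Theorem A as stated.

The tools are classical. Step 1 below is the energy argument of [4, 9], reproved here. Exponentially weighted test functions are Agmon's method [1]. Comparison with explicit solutions is in the spirit of [10], and bounds by fundamental solutions were used for a wave problem in [6]. Beyond the solvability of the direct problems, we quote only the trace theorem, the usual calculus rules in $H^1$, and, in Section 3, Baire's theorem.

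## 2. Proof of Theorem B

Write $k=\sqrt\tau\ge1$. Positive constants $c,C$ are independent of $\tau$. Put
$$a(\psi,\varphi)=\int_\Omega(\nabla\psi\cdot\nabla\varphi+k^2\psi\varphi),\qquad \langle q,\varphi\rangle=\int_{\partial\Omega}q\varphi,\qquad E=\|\nabla v\|_{L^2(D)} .$$
We say that $z\in H^1(\Omega)$ *has flux* $q\in L^2(\partial\Omega)$ if $a(z,\varphi)=\langle q,\varphi\rangle$ for all $\varphi\in H^1(\Omega)$. Taking $\varphi=z$ and using the trace theorem gives
$$\|z\|_{H^1(\Omega)}\le C\|q\|_{L^2(\partial\Omega)} .\tag{2}$$
By definition $v$ has flux $g$. By the Cauchy–Schwarz inequality, $\|g\|_{L^2(\partial\Omega)}\le C$.

### Step 1. The indicator is comparable to $E^2$

Put
$$w=\int_0^Te^{-\tau t}u\,dt,\qquad b(\psi,\varphi)=\int_D(\gamma-I)\nabla\psi\cdot\nabla\varphi .$$
Then $J=\langle g,v-w\rangle$, and $v$ and $w$ are bounded in $H^1(\Omega)$ uniformly in $\tau$. Multiplying (1) by $e^{-\tau t}$ and integrating in $t$ gives
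$$(a+b)(w,\varphi)=\langle g,\varphi\rangle-e^{-\tau T}\int_\Omega u(T)\varphi .$$
We use this identity and $a(v,\varphi)=\langle g,\varphi\rangle$, with $\varphi=v$ and $\varphi=w$, to expand two quadratic expressions:
$$\begin{aligned}(a+b)(v-w,v-w)&=b(v,v)-J+O(e^{-\tau T}),\\ a(v-w,v-w)+b(w,w)&=J+O(e^{-\tau T}).\end{aligned}$$
The first left side is nonnegative. The second is at least $\int_D(I-\gamma^{-1})\nabla v\cdot\nabla v$, because for $\xi,\eta\in\mathbb R^3$
$$|\xi-\eta|^2+(\gamma-I)\eta\cdot\eta=(I-\gamma^{-1})\xi\cdot\xi+|\gamma^{1/2}\eta-\gamma^{-1/2}\xi|^2 .$$
Hence
$$\int_D(I-\gamma^{-1})\nabla v\cdot\nabla v-Ce^{-\tau T}\le J\le\int_D(\gamma-I)\nabla v\cdot\nabla v+Ce^{-\tau T}.$$
On $D$, the bounded matrices $I-\gamma^{-1}$ and $\gamma-I$ are both uniformly negative definite under (A1), and both uniformly positive definite under (A2). With the sign $-$ for (A1) and $+$ for (A2), we obtain
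$$cE^2-Ce^{-k^2T}\le\pm J\le CE^2+Ce^{-k^2T}.\tag{3}$$
It therefore suffices to prove
$$\lim_{k\to\infty}k^{-1}\log E=-d .\tag{4}$$
Indeed, (4) implies $e^{-k^2T}=o(E^2)$, and then (3) gives both the sign of $J$ and the limit formula.

### Step 2. A decay estimate and the upper bound

Write $z^+=\max(z,0)$.

**Lemma 1.** *Let $U\subset\Omega$ be nonempty and open, and let $L>0$. Suppose that $z$ has flux $q$, and that $q\le0$ a.e. on $\{y\in\partial\Omega:\operatorname{dist}(y,U)<L\}$. Then*
$$\|z^+\|_{H^1(U)}\le C\sqrt k\,e^{-(k-1)L}\,\|q\|_{L^2(\partial\Omega)},$$
*where $C$ depends only on $\Omega$.*

*Proof.* Let $\zeta=z^+$ and $m(x)=e^{-2(k-1)\operatorname{dist}(x,U)}$. Since $|\nabla m|\le2(k-1)m$ and $2k\zeta|\nabla\zeta|\le|\nabla\zeta|^2+k^2\zeta^2$,
$$a(z,m\zeta)=\int_\Omega\Big[m\big(|\nabla\zeta|^2+k^2\zeta^2\big)+\zeta\,\nabla\zeta\cdot\nabla m\Big]\ge\frac1k\int_\Omega m\big(|\nabla\zeta|^2+k^2\zeta^2\big).$$
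We have $m=1$ on $U$, and $m\le e^{-2(k-1)L}$ a.e. on $\{q>0\}$. By the trace theorem and (2),
$$\frac1k\|\zeta\|_{H^1(U)}^2\le\langle q,m\zeta\rangle\le e^{-2(k-1)L}\langle|q|,\zeta\rangle\le Ce^{-2(k-1)L}\|q\|_{L^2(\partial\Omega)}^2 .\qquad\square$$

For $U=D$ and $L=d$ the sign condition on $q$ is vacuous. Applying the lemma to $v$ and to $-v$ gives
$$E\le C\sqrt k\,e^{-kd}\,\|g\|_{L^2(\partial\Omega)} .\tag{5}$$
Thus $\limsup_{k\to\infty} k^{-1}\log E\le-d$.

### Step 3. The lower bound

Let $B=B(x_0,r)$ be a heated ball. Since $B$ is open and meets the Lipschitz boundary $\partial\Omega$, it contains a point $p\notin\overline\Omega$. Fix $\varepsilon>0$ such that
$$U:=B(x_0,\varepsilon)\subset D,\qquad |p-x_0|\le r-3\varepsilon .$$
The function
$$\Phi(x)=\frac{e^{-k|x-p|}}{|x-p|}$$
solves $(\Delta-k^2)\Phi=0$ near $\overline\Omega$, and $\Phi\ge r^{-1}e^{-k(r-2\varepsilon)}$ on $U$. Its flux satisfies
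$$|\partial_\nu\Phi|\le Cke^{-k\operatorname{dist}(p,\Omega)},$$
which tends to zero faster than any power of $\tau$.

Consequently the flux $\partial_\nu\Phi-g$ of $\Phi-v$ is bounded in $L^2(\partial\Omega)$. Because $B$ is heated, this flux is nonpositive on $B\cap\partial\Omega$ for large $k$. Lemma 1 with $L=r-\varepsilon$ gives
$$\|(\Phi-v)^+\|_{L^2(U)}\le C\sqrt k\,e^{-k(r-\varepsilon)} .$$

Fix $\varphi\in C_c^\infty(U)$ with $\varphi\ge0$ and $\int\varphi=1$. Since $v\ge\Phi-(\Phi-v)^+$, for large $k$ we have
$$\int v\varphi\ \ge\ r^{-1}e^{-k(r-2\varepsilon)}-C\sqrt k\,e^{-k(r-\varepsilon)}\ \ge\ e^{-kr}.$$
On the other hand $a(v,\varphi)=0$, so
$$k^2\int v\varphi=-\int\nabla v\cdot\nabla\varphi\le\|\nabla\varphi\|_{L^2}\,E .\tag{6}$$
Therefore $\liminf_{k\to\infty} k^{-1}\log E\ge-r$. As $r$ can be taken arbitrarily close to $d$, this proves (4) and Theorem B. $\blacksquare$

## 3. The pointwise hypothesis

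This section is not needed under (U). The following example shows that (P) is weaker.

**Example.** Fix $y_*\in\partial\Omega$. Let $f(y,t)=-7$ if $|y-y_*|<t<2|y-y_*|$, and let $f(y,t)=1$ otherwise. Then $g$ is continuous in $y$. For each $y$ we have $f(y,t)=1$ for all small $t$, so $\tau g(y;\tau)\to1$ and (P) holds with $\mu=1$. However, for large $\tau$ and $|y-y_*|=(\log2)/\tau$,
$$\tau g(y;\tau)=1-e^{-\tau T}-8\left(\tfrac12-\tfrac14\right)<-1 .$$
So (U) fails.

Theorem A follows from Theorem B and the next lemma, which uses only the first inequality in (P).

**Lemma 2.** *Under the hypotheses of Theorem A, for every $R>d$ there is a heated ball of radius less than $R$.*

*Proof.* The sets
$$F_n=\{y\in\partial\Omega:\ g(y;\tau)\ge\tau^{-n}\text{ for all }\tau\ge n\},\qquad n\in\mathbb N,$$
are closed by continuity, and they cover $\partial\Omega$ by (P). By Baire's theorem, the union $G$ of their relative interiors is dense in $\partial\Omega$.

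It suffices to find $x\in D$ with $s:=\operatorname{dist}(x,\partial\Omega)<R$ whose nearest boundary point is unique and lies in $G$. Indeed, by compactness, $B(x,r)\cap\partial\Omega$ then lies in a single $F_n$ for all $r>s$ close enough to $s$.

Choose $x_1\in D$ with $\rho:=\operatorname{dist}(x_1,\partial\Omega)<R$. Let $y_1$ be a nearest boundary point, so that $x_1=y_1-\rho\nu(y_1)$. Choose $s\in(0,\rho)$ with $y_1-s\nu(y_1)\in D$. For $y,\eta\in\partial\Omega$ put
$$x(y)=y-s\nu(y),\qquad Q_y(\eta)=|x(y)-\eta|^2-s^2=|y-\eta|^2-2s\,\nu(y)\cdot(y-\eta).$$
The inequality $|x_1-\eta|\ge\rho$ says that $2\nu(y_1)\cdot(y_1-\eta)\le|y_1-\eta|^2/\rho$. Hence
$$Q_{y_1}(\eta)\ge(1-s/\rho)\,|y_1-\eta|^2 .$$
So there is an open coordinate disc $V\subset\partial\Omega$ about $y_1$ such that $Q_{y_1}$ has positive definite Hessian on $\overline V$ and is positive on the compact set $\partial\Omega\setminus V$.

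As $y\to y_1$, we have $Q_y\to Q_{y_1}$ in $C^2(\partial\Omega)$. Both properties therefore persist for $y\in V$ close to $y_1$. Moreover, $Q_y$ and its tangential gradient vanish at $\eta=y$. By strict convexity on $V$, it follows that $Q_y>0$ on $\partial\Omega\setminus\{y\}$.

Thus, for every $y$ close to $y_1$, the point $x(y)$ lies in $D$, has distance $s$ from $\partial\Omega$, and has $y$ as its unique nearest boundary point. Since $G$ is dense, we may take $y\in G$. $\square$

This completes the proof of Theorem A. $\blacksquare$

## 4. A remark on polynomial factors

For smooth $\partial\Omega$ and $\partial D$, and under (U), the proof in [8] gives the intermediate estimate
$$c\,\tau^{-2\mu-5/2}\le e^{2kd}E^2\le C\,\tau^{-2\mu+1}$$
for large $\tau$. This precision is not needed for Theorem A, but our argument retains it. Under the same assumptions it gives
$$c\,\tau^{-2\mu-3/2}\le e^{2kd}E^2\le C\,\tau^{-2\mu+1/2}.\tag{7}$$

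The upper bound follows from (5). For the lower bound, take $x_0\in\partial D$ and $y_0\in\partial\Omega$ with $|x_0-y_0|=d$. Let $p=y_0+\delta\nu(y_0)$, where $\delta>0$ is fixed and so small that $\operatorname{dist}(p,\Omega)=\delta$.

For small $c>0$, the flux of $\Psi=c\,\tau^{-\mu}k^{-1}e^{k\delta}\Phi$ is at most $g$ on all of $\partial\Omega$. Applying Lemma 1 to $\Psi-v$ with $U=\Omega$ and letting $L\to\infty$ gives $v\ge\Psi$.

For large $k$, the set $D$ contains a ball of radius $1/k$ that touches $\partial D$ at $x_0$. On this ball $\Psi\ge c\,\tau^{-\mu}k^{-1}e^{-kd}$. Rescale a fixed nonnegative bump function $\varphi$ so that it is supported in this ball and has integral one. Then $\|\nabla\varphi\|_{L^2}=Ck^{5/2}$, and (6) yields $E\ge c\,\tau^{-\mu}k^{-3/2}e^{-kd}$. This proves (7). By (3), the same bounds hold with $|J|$ in place of $E^2$.
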